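\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$ \bigskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cE{\mathcal{E}}

\title{\large\bf Uniqueness and nonuniqueness of degenerate reflecting diffusions\\
in 2-dimensional domains with corners and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We consider semimartingale reflecting diffusions in a piecewise ${\cal C}^1$
planar domain, with Lipschitz coefficients and Lipschitz oblique directions of
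reflection. Costantini and Kurtz proved uniqueness in distribution when the
dispersion matrix is nonsingular at every corner. We remove this assumption,
together with their additional regularity conditions at the corners, and show that
uniqueness holds unless some corner is of one of three explicit types. None of the
three types can be omitted. For domains without cusps we obtain a necessary and
sufficient condition for uniqueness. In particular, in such a domain uniqueness
holds for all Lipschitz coefficients if and only if at no corner the two
directions of reflection diverge.

\section{Introduction}

There are two kinds of uniqueness theorems for obliquely reflecting diffusions in
domains with corners. Those of the first kind (\citet{HR81}, \citet{DI93}) are
pathwise. They allow the dispersion matrix $\sigma$ to degenerate, but they
restrict the directions of reflection: in a quadrant with directions $(1,r_1)$ and
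$(r_2,1)$ they need $|r_1r_2|<1$ (see \citet{BB24b} for the critical case). Beyond
this range the deterministic Skorokhod problem can have several solutions
(Mandelbaum, see \citet{Bas24}; \citet{BEK91}), and pathwise uniqueness can fail
even for Brownian motion (\citet{BB24a}).

Theorems of the second kind (\citet{VW85}, \citet{TW93}, \citet{DW96},
\citet{CK18}, \citet{CK22}) give uniqueness in distribution for many more
directions of reflection, but they rely on nondegeneracy of the noise. The closest
to this paper is \citet{CK24}. It gives existence and uniqueness in piecewise
smooth planar domains, cusps included, under a condition on the directions of
reflection that is necessary in a convex polygon. It also requires $\sigma$ to be
nonsingular at each corner, and it imposes second order bounds on the sides at cone
points and a limit condition at cusps. Reflecting Brownian motions with covariance
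of rank one have been studied for particular constant data, see e.g.\
\citet{Pet24}.

Here we keep the condition of \citet{CK24} on the directions of reflection and
drop the other requirements just listed. Let $b$ be the drift, and let $G$ be the
cone generated by the two directions of reflection at a corner. Call the corner
{\em divergent\/} if, looking from it into the domain, the direction of the left
side points strictly to the left of the direction of the right side. In a quadrant
this means $r_1r_2>1$. We prove (Theorem \ref{th:main}) that uniqueness in
distribution holds unless, at some corner,
\begin{itemize}
\item[(a)] the corner is divergent, $\sigma$ has rank one, and its range meets
$G-\{0\}$; or
\item[(b)] the corner is divergent, $\sigma=0$, and $-b\in G-\{0\}$; or
\item[(c)] the corner is a cusp, $\sigma=0$, and $-b\in G$.
\end{itemize}
In case (b) uniqueness always fails. In case (a) it fails if the range of $\sigma$
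meets the interior of $G$. If the range contains an edge of $G$, we give a
necessary and sufficient condition in terms of the diffusion that reflects on one
side only. In case (c) the constant path is a solution, and the question is whether
there is another one. We answer it by an integral test for a natural class of
coefficients (Proposition \ref{th:cusp}), but we have no explicit test covering all
data of type (c). The list (a)--(c) is optimal among conditions on the values of
the data at the corners (Remark \ref{re:opt}).

In Section \ref{sec:loc} we reduce the problem to uniqueness of the exit
distributions from neighborhoods of a corner, as is done in \citet{TW93} and
\citet{CK18}. We then show that the extremal exit distributions depend
monotonically on the starting point along the boundary. This needs no ellipticity.
It rests on the crossing of planar curves, a device that goes back to proofs of the
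Harnack inequality in two variables (\citet{Ser56}). In Section \ref{sec:uniq} we
treat the corners according to the rank and the range of $\sigma$. The hardest case
is that of a one-dimensional noise which can bring the process back to the corner
infinitely often. There we double the variables with a concave penalty, an idea of
\citet{IL90} (see \citet{BDL06} for boundary problems), and test the maximum by
couplings. The more technical proofs are in the appendices.

We write $Z^*(t):=\sup_{s\le t}|Z(s)|$, and $\|\cdot\|_p$ for the $L^p(\P)$ norm.
The letters $c,C$ denote positive constants that may change from line to line and
do not depend on the parameters that tend to $0$ or $\infty$.

\section{Localization and exit distributions}\label{sec:loc}

In this section we state our assumptions and collect the basic properties of the
set of solutions. We then introduce the extremal exit distributions near a corner,
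prove that they are monotone (Lemma \ref{th:mono}), and reduce global uniqueness to
a property of each corner (Theorem \ref{th:loc}).

\begin{condition}\label{D}
$D=\bigcap_{i=1}^mD^i\subseteq\R^2$ is a domain, and
$\overline D=\bigcap_i\overline{D^i}$. Each $D^i=\{\psi^i>0\}$ is a bounded domain,
with $\psi^i\in{\cal C}^1(\R^2)$ and $\nabla\psi^i\ne0$ on $\partial D^i$. Finitely
many points of $\partial D$, the {\em corners}, lie on more than one
$\partial D^i$. Each corner lies on exactly two, $\partial D^i$ and $\partial D^j$,
and near it $\partial D$ consists of two arcs $\Gamma^i\subseteq\partial D^i$ and
$\Gamma^j\subseteq\partial D^j$ that have the corner as common endpoint.
\end{condition}

Let $n^i(x)$ be the unit inward normal to $D^i$. The closed tangent cone $K$ of $D$
at a corner has angle in $[0,\pi]$. The corner is a {\em cusp\/} if the angle is
$0$ and a {\em cone point\/} otherwise. It is {\em flat\/} if the angle is $\pi$.

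\begin{condition}\label{G}
The vector fields $g^i:\R^2\to\R^2$ are Lipschitz, and $g^i\cdot n^i>0$ on
$\partial D^i$. At each corner $x^0\in\partial D^i\cap\partial D^j$ there is a
vector $e$ such that $e\cdot x\ge0$ on $K$, $e\cdot g^i(x^0)>0$ and
$e\cdot g^j(x^0)>0$.
\end{condition}

\begin{condition}\label{A}
$b:\R^2\to\R^2$ and $\sigma:\R^2\to\R^{2\times2}$ are Lipschitz.
\end{condition}

These three conditions are assumed throughout. We set
$A:=b\cdot\nabla+\frac12{\rm tr}(\sigma\sigma^TD^2)$.

\begin{definition}
A {\em solution\/} is a continuous, adapted, $\overline D$-valued process $X$, on a
filtered probability space with a Brownian motion $W$, such that
\begin{equation}\label{eq:SDER}
X(t)=X(0)+\xi(t)+\sum_i\int_0^tg^i(X)\,dL^i,\qquad
\xi(t):=\int_0^tb(X)\,ds+\int_0^t\sigma(X)\,dW.
\end{equation}
Here $L^i$ is continuous, adapted and nondecreasing, starts at $0$, and increases
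only when $X\in\partial D^i$. We set $L:=\sum_iL^i$.
\end{definition}

This is Definition 3.10 of \citet{CK24}, with the reflection term decomposed along
the $g^i$. The only uniqueness theorem for reflecting diffusions that we take from
the literature concerns domains without corners. It is the case $m=1$ of Theorems
3.14 and 3.18 of \citet{CK24}, where uniqueness is derived from Corollary 5.2 of
\citet{DI93}.

\begin{theorem}\label{th:smooth}
For each $i$ and each initial distribution, the equation in $\overline{D^i}$ with
the single field $g^i$ has a solution $X^i$, unique in distribution.
\end{theorem}

\begin{lemma}\label{th:comp}
For every initial distribution, \eqref{eq:SDER} has a solution. The set of
distributions of $(X,L^1,\dots,L^m,W)$, over all solutions, is compact. The
distribution of a solution up to its first visit to a corner is determined by its
initial distribution.
\end{lemma}

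\begin{proof}
See Appendix \ref{app:loc}.
\end{proof}

As usual, solutions can be conditioned and concatenated at stopping times, and
selected measurably (\citet{SV79}, Chapters 6 and 12). By the Yamada--Watanabe
construction, two solutions can be realized with the same $W$, conditionally
independent given $W$. Martingales of either solution then remain martingales in
the joint filtration.

If, during a time interval, $X$ stays in a small ball and only one $L^i$ increases,
then on that interval
\begin{equation}\label{eq:osc}
{\rm osc}\,X+{\rm osc}\,L\le C\,{\rm osc}\,\xi .
\end{equation}
Indeed, let $n$ be the normal at a point of $\partial D^i$ in the ball. If $s<t$ and
$X(t)\in\partial D^i$, then
$c(L(t)-L(s))-{\rm osc}\,\xi\le n\cdot(X(t)-X(s))\le\eta|X(t)-X(s)|$, with $\eta$
small.

\medskip\noindent{\bf Notation at a corner.} We put the corner at $0$, and label its
sides so that one crosses $D$ counterclockwise in going from $\Gamma^2$ to
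$\Gamma^1$. We write $n^i,g^i$ for $n^i(0),g^i(0)$, $t^i$ for the unit tangent at
$0$ pointing along $\Gamma^i$, and $G$ for the convex cone generated by $g^1,g^2$.
If the angle is in $(0,\pi)$, there are linear coordinates in which, up to positive
factors,
\begin{equation}\label{eq:quad}
t^2=(1,0),\quad t^1=(0,1),\quad g^1=(1,r_1),\quad g^2=(r_2,1).
\end{equation}
Condition \ref{G} then says that $r_1r_2<1$ whenever $r_1,r_2<0$. At a cusp it says
that $t^1=t^2$ is in the interior of $G$.

Suppose now that
\begin{equation}\label{eq:H}
\sigma(0)\neq0,\qquad\mbox{or}\qquad 0\mbox{ is a cusp, }\ \sigma(0)=0,\ \
-b(0)\notin G.
\end{equation}
We can choose vectors $e^+,e^-$, equal unless the corner is flat, such that
$e^\pm\cdot g^i>0$, such that $\rho(x):=\max(e^+\cdot x,e^-\cdot x)$ is positive on
$K-\{0\}$, and such that $\sigma(0)^Te^\pm\ne0$ in the first case of \eqref{eq:H}
and $e^\pm\cdot b(0)>0$ in the second. Put $B:=\exp(\Lambda\rho)-1$ with $\Lambda$
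large. Near $0$ in $\overline D$, both $\rho$ and $B$ are comparable to $|x|$. By
It\^o's formula for $\exp(\Lambda e^\pm\cdot x)$, with the sign that attains the
maximum at the starting point $x$,
\begin{equation}\label{eq:bar}
\E[B(X(S))]\ge B(x)+c\,\E[S+L(S)]
\end{equation}
for all stopping times $S$ up to the exit from a fixed neighborhood of $0$.
Moreover, if $\sigma(0)\ne0$ and $|X-x|\le\eps$ on $[0,S]$, with $x$ and $\eps$
small, then
\begin{equation}\label{eq:mom}
\|S\|_p\le C_p\,\eps^2,\qquad\|L(S)\|_p\le C_p\,\eps,\qquad 1\le p<\infty .
\end{equation}
For $p=1$, apply It\^o's formula to $(e^+\cdot(X-x)+2\eps|e^+|)^2$. The same bounds
hold conditionally at any earlier stopping time, which gives all moments.

For small $R$, let $U_R$ and $\Sigma_R$ be the parts of $\overline D$ near $0$ where
$\rho\le R$ and $\rho=R$, and let $T_R$ be the hitting time of $\Sigma_R$. In
particular $T_0$ is the hitting time of $0$. The set $U_R$ is a closed Jordan
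domain, bounded by $\Sigma_R$ and by arcs of $\Gamma^1$ and $\Gamma^2$. Fix a small
$r_0$ and, on $U_{r_0}$, define
\[
h(x):=\P_x(T_{r_0}<T_0),\qquad
h_i(x):=\P_x(X\mbox{ reaches }\Sigma_{r_0}\mbox{ before }\Gamma^{3-i}).
\]
These do not depend on the solution. By \eqref{eq:bar}, $h(x)\ge c|x|$. In the
second case of \eqref{eq:H}, $1/\rho(X)$ is a local supermartingale in
$U_{r_0}-\{0\}$, so $h=1$ on this set.

Let $f:\Sigma_{r_0}\to[0,1]$ be continuous, and nondecreasing from the endpoint on
$\Gamma^2$ to the endpoint on $\Gamma^1$. Taking the extrema over all solutions
starting at $x\in U_{r_0}$, set
\[
u(x):=\sup\E[f(X(T_{r_0}))],\qquad w(x):=\inf\E[f(X(T_{r_0}))],\qquad
\delta:=u(0)-w(0).
\]
By \eqref{eq:bar}, $T_{r_0}<\infty$, and a solution starting on $\Sigma_{r_0}$
leaves $U_{r_0}$ at once. So $f(X(T_{r_0}))$ is an a.s.\ continuous function of the
path. By Lemma \ref{th:comp}, $u$ is upper semicontinuous, $w$ is lower
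semicontinuous, and the extrema are attained. If $X$ is $u$-optimal, conditioning
and concatenation give $u(X(S))=\E[f(X(T_{r_0}))|{\cal F}_S]$ for all stopping times
$S\le T_{r_0}$. By the optional section theorem, $u(X(\cdot\wedge T_{r_0}))$ is then
a martingale with right continuous paths. The same holds for $w$ along a
$w$-optimal solution, and for $h$ along any solution stopped at
$T_0\wedge T_{r_0}$. Stopping at $T_0$ also gives
\begin{equation}\label{eq:uw}
u-w=\delta(1-h).
\end{equation}

\begin{lemma}\label{th:mono}
Order $(\Gamma^2\cup\Gamma^1)\cap U_{r_0}$ from the far end of $\Gamma^2$, through
$0$, to the far end of $\Gamma^1$. Then $u$ and $w$ are nondecreasing on this arc,
and
\begin{gather}
w\ge w(0)+\delta h\ \mbox{ on }\Gamma^1,\qquad
u\le u(0)-\delta h\ \mbox{ on }\Gamma^2,\label{eq:sides}\\
h_i\ge\delta h\ \mbox{ on }\Gamma^i,\qquad i=1,2.\label{eq:hi}
\end{gather}
\end{lemma}

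\begin{proof}
Suppose that $x$ precedes $x'$ and $w(x)>\gamma>w(x')$. By optional stopping, a
$w$-optimal solution from $x$ reaches $\Sigma_{r_0}$ without leaving $\{w>\gamma\}$
with positive probability. So there is a curve in $\{w>\gamma\}$ from $x$ to some
$p\in\Sigma_{r_0}$. Likewise there is a curve in $\{w<\gamma\}$ from $x'$ to some
$p'\in\Sigma_{r_0}$. Since $f(p)>f(p')$, the points $x,x',p,p'$ lie in this cyclic
order on $\partial U_{r_0}$. The two curves must then meet, which is absurd. The
proof for $u$ is the same.

On $\Gamma^1$, \eqref{eq:uw} now gives $w\ge u(0)-\delta(1-h)=w(0)+\delta h$. Since
$w\le w(0)$ on $\Gamma^2$, optional stopping gives $w-w(0)\le h_1$. The assertions
for $\Gamma^2$ are symmetric.
\end{proof}

Here and below, ``symmetric'' refers to reflecting the plane and replacing $f$ by
$1-f$. This exchanges $(\Gamma^1,w)$ and $(\Gamma^2,1-u)$.

\begin{definition}\label{def:det}
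A corner is {\em determinate\/} if one of the following holds.
\begin{itemize}
\item[(i)] It satisfies \eqref{eq:H}, and $\delta=0$ for all small $r_0$ and all $f$
as above.
\item[(ii)] All solutions starting from it have the same distribution up to an
a.s.\ positive stopping time of the path.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:loc}
If every corner is determinate, then uniqueness in distribution holds for every
initial distribution.
\end{theorem}

\begin{proof}
See Appendix \ref{app:loc}.
\end{proof}

\section{Uniqueness and nonuniqueness in a 2-dimensional, piecewise ${\cal C}^1$
domain}\label{sec:uniq}

We first define the corners at which uniqueness can fail. We then examine a corner
when the noise can carry the process from one side to the other (Lemma
\ref{th:cross}), when it acts along a single direction belonging to $K$ (Lemmas
\ref{th:escape} and \ref{th:core}), and when it vanishes (Lemma \ref{th:zero}).
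Theorem \ref{th:main} collects the results. The rest of the section shows that its
conditions are optimal.

A corner is {\em divergent\/} if $\det(g^2,g^1)>0$. In the coordinates
\eqref{eq:quad} this means $r_1r_2>1$, and hence $r_1,r_2>0$. A cusp is never
divergent. Thus, at a divergent corner, $G-\{0\}$ lies in the interior of $K$. From
now on, $X^i$ is the process of Theorem \ref{th:smooth} started at the corner.

\begin{definition}\label{def:exc}
The corner $0$ is {\em exceptional\/} if it is of one of the following types.
\begin{itemize}
\item[(a)] It is divergent, and the range of $\sigma(0)$ is a line $\R v$ with
$v\in G-\{0\}$.
\item[(b)] It is divergent, $\sigma(0)=0$, and $-b(0)\in G-\{0\}$.
\item[(c)] It is a cusp, $\sigma(0)=0$, and $-b(0)\in G$.
\end{itemize}
An exceptional corner is called {\em branching}, except in two cases:
\begin{itemize}
\item it is of type (a), $v$ is a multiple of $g^j$, and $X^j$ a.s.\ leaves
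$\overline D$ at arbitrarily small times;
\item it is of type (c), and every solution starting from it is constant.
\end{itemize}
\end{definition}

\begin{lemma}\label{th:cross}
If $\sigma(0)$ is nonsingular, or if its range is a line that meets $K$ only at $0$,
then the corner is determinate.
\end{lemma}

\begin{proof}
We claim that there are $M>1$ and $p>0$ such that, for all small $x\ne0$,
\begin{equation}\label{eq:cross}
\P_x\big(X\mbox{ visits }\Gamma^1\mbox{ and }\Gamma^2\mbox{ before leaving }
\{\rho(x)/M<\rho<M\rho(x)\}\big)\ge p .
\end{equation}
At a cone point, suppose that this fails with $M=n$ and $p=1/n$ at points
$x_n\to0$. Rescale space by $|x_n|$ and time by $|x_n|^2$. By \eqref{eq:osc}, along
a subsequence and up to the exit from annuli, the processes converge to the
driftless reflecting Brownian motion in $K$ with data $\sigma(0),g^1,g^2$. Away from
the vertex, this process and its $L^i$ are continuous functions of the driving path.
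Some piecewise linear driving path, with directions in the range of $\sigma(0)$,
makes both $L^i$ positive while the vertex is avoided: go to one side and a little
further, then to the other side and a little further. Every neighborhood of this
path has positive probability, a contradiction.

At a cusp, take $v$ in the range of $\sigma(0)$ with $n^1\cdot v\ne0$, and fix a
small $\eta$. With probability bounded below, as long as $X$ is in the annulus,
$\xi$ stays within $\eta^2|x|$ of a path that goes linearly from $0$ to $\eta|x|v$
and then to $-\eta|x|v$ in time $|x|^2$. Until both sides have been visited,
\eqref{eq:osc} gives $|X-x|\le C\eta|x|$, so $n^1\cdot(X-x)=o(|x|)$. Until then
$n^1\cdot(X-x-\xi)$ also has a constant sign. Since $n^1\cdot\xi$ takes values of
order $\eta|x|$ of both signs, both sides are visited. This proves \eqref{eq:cross}.

Let $m(R):=\sup_{U_R}h$. If $h(x')>\gamma>0$, there is a curve from $x'$ to
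$\Sigma_{r_0}$ on which $h>\gamma$. If $\rho(x')\le\rho(x)/M$, then $X$ meets this
curve on the event in \eqref{eq:cross}. Hence $h(x)\ge p\,m(\rho(x)/M)$. By
\eqref{eq:bar}, $\P_x(T_{M^3\rho(x)}<T_0)\ge c$, and therefore
\[
h(x)\ge c\,m(M^2\rho(x)).
\]
So, on the event in \eqref{eq:cross}, $h(X)\ge c\,h(x)$ at the first visit to
$\Gamma^2$. Let $q(R):=\sup_{\Sigma_R}h_1/h\le1$. For $x\in\Sigma_R$,
\[
h_1(x)\le q(MR)\,\E_x\big[h(X(T_{MR}));\ \Gamma^2\mbox{ is not visited by time }
T_{MR}\big]\le q(MR)(1-cp)\,h(x).
\]
Thus $q(R)\to0$ as $R\to0$. By \eqref{eq:hi}, $q\ge\delta$, so $\delta=0$.
\end{proof}

In the next three lemmas the range of $\sigma(0)$ is a line $\R v$ with $v\in K$. We
normalize $v$ so that $\sigma(0)W=v\beta$, with $\beta$ a standard Brownian motion,
and define $\cE$ by
\begin{equation}\label{eq:dec}
X=X(0)+v\beta+g^1L^1+g^2L^2+\cE .
\end{equation}
By \eqref{eq:mom} and the Lipschitz conditions,
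\begin{equation}\label{eq:err}
\|\cE^*(S)\|_2\le CR^2\qquad\mbox{if }|X|\le R\mbox{ on }[0,S].
\end{equation}
Set
\[
\zeta(x):=\det(v,x),\qquad\kappa_1:=\zeta(g^1),\qquad\kappa_2:=-\zeta(g^2).
\]
Then $\zeta(t^1)\ge0\ge\zeta(t^2)$. If $\kappa_1\kappa_2\ge0$, then $\zeta$ vanishes
at a nonzero vector of $G$, which by Condition \ref{G} is a positive multiple of
$v$. So $v=\alpha_1g^1+\alpha_2g^2$ with $\alpha_i\ge0$, and
\begin{equation}\label{eq:kappa}
\kappa_1=\alpha_2\det(g^2,g^1),\qquad\kappa_2=\alpha_1\det(g^2,g^1).
\end{equation}
Note also that $-v\in K$ only when the corner is flat and $v$ is tangent to
$\partial D$.

\begin{lemma}\label{th:small}
Suppose $n^i\cdot v>0$. Let $X$ be a solution from $0$, or $X=X^i$, and let $S_R$ be
the first time that $|X|=R$. Then, a.s., $L(t)>0$ for $t>0$, $\cE^*(t)=o(L(t))$ as
$t\to0$, and $\limsup_{R\to0}L(S_R)/R>0$.
\end{lemma}

\begin{proof}
For small $s>0$, the distance from $-sv$ to $\overline{D^i}$ is at least $cs$. So if
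$L(S_R)+\cE^*(S_R)\le\eta R$ with $\eta$ small, \eqref{eq:dec} shows that $\beta$
reaches $cR$ before $-C\eta R$. This has probability at most $C\eta$. Together with
\eqref{eq:err}, this gives the last assertion. Now take $\eta=R^{0.1}$ and use the
Borel--Cantelli lemma. For all small dyadic $R$ we get $\cE^*(S_R)\le R^{1.9}$ and
$L(S_R)\ge R^{1.1}/2$, which gives the other two.
\end{proof}

\begin{lemma}\label{th:escape}
(i) If $-v\notin K$ and $\kappa_1\kappa_2<0$, the corner is determinate.

(ii) A corner of type (a) that is not branching is determinate. From a branching
corner of type (a) there are two solutions with different distributions.
\end{lemma}

\begin{proof}
Say that a solution from $0$ {\em leaves along $\Gamma^1$\/} if, a.s., $X(t)\ne0$
for all small $t>0$ and $X$ visits $\Gamma^1$ at arbitrarily small positive times.
We first prove:
\begin{quote}
$(*)$ If $\delta>0$ and some solution leaves along $\Gamma^1$, then a $w$-optimal
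solution from $0$ a.s.\ avoids $\Gamma^1-\{0\}$ during an initial time interval.
\end{quote}
Since $h>0$ off $0$, the solution that leaves along $\Gamma^1$ reaches
$\Sigma_{r_0}$ without returning to $0$ with some probability $c_0>0$. Stop it at
its first visit to $\Gamma^1$ after time $1/n$ and let $n\to\infty$. This gives
$\limsup_{\Gamma^1\ni x\to0}h(x)\ge c_0$. By Lemma \ref{th:mono},
$w\ge w(0)+\delta c_0$ on $\Gamma^1-\{0\}$. Along a $w$-optimal solution, $w(X)$ is
right continuous at time $0$, and $(*)$ follows.

(i) By symmetry assume $\kappa_1>0>\kappa_2$. By Lemma \ref{th:small}, every
solution from $0$ satisfies $\zeta(X(t))\ge cL(t)>0$ for small $t>0$. Suppose that a
path avoids $\Gamma^1$ for small $t>0$. At its last contact with $\Gamma^2$ before
$S_R$ we have $\zeta(X)\le o(R)$, so $L(S_R)=o(R)$. This has probability zero. Hence
every solution leaves along $\Gamma^1$, and $(*)$ forces $\delta=0$.

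(ii) Here $v$ is interior to $K$, so near $0$ we have
$\overline{D^1}\cap\{\zeta>0\}\subseteq\overline D-\Gamma^2$. By \eqref{eq:kappa}
and symmetry, assume $\kappa_1>0$ and $\kappa_2\ge0$. By Lemma \ref{th:small},
$\zeta(X^1(t))>0$ for small $t>0$. Thus $X^1$ is the initial part of a solution that
leaves along $\Gamma^1$ and avoids $\Gamma^2$ at small positive times.

If the corner is branching, then $X^2$ stays in $\overline D$ for a positive time
with positive probability. This holds by definition if $\kappa_2=0$, and by the
argument just given if $\kappa_2>0$. Continuing $X^2$ from its exit time, we get a
solution that, with positive probability, visits $\Gamma^2$ at arbitrarily small
positive times. So there are two different solutions.

Finally, suppose $\kappa_2=0$ and $\delta>0$. We show that the corner is branching.
By $(*)$, a $w$-optimal solution avoids $\Gamma^1-\{0\}$ before a stopping time
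$S\in(0,T_{r_0}]$. Take $\chi\in{\cal C}^\infty_c(\R^2)$ equal to $1$ near $0$, and
$\vartheta\in{\cal C}_c^\infty(\R)$ with $\vartheta'(0)=1$. Put
\[
F_\eps(x):=\eps^2\,\chi(x/\eps)\,\vartheta(\zeta(x)/\eps^2).
\]
Since $\sigma(x)^T\nabla\zeta=O(|x|)$ and $\zeta(g^2(x))=O(|x|)$, we have
$|AF_\eps|\le C{\bf 1}_{\{|x|\le C\eps\}}$ and
$|g^2(x)\cdot\nabla F_\eps(x)|\le C\eps$. Also $g^1\cdot\nabla F_\eps(0)=\kappa_1$.
By It\^o's formula,
\[
\kappa_1\E[L^1(S)]\le C\eps+C\,\E\int_0^S{\bf 1}_{\{|X|\le C\eps\}}\,dt .
\]
By the occupation times formula for $e^+\cdot X$, the process spends no time at $0$,
so the right hand side tends to $0$. Hence, up to $S$, $X$ solves the equation in
$\overline{D^2}$. By Theorem \ref{th:smooth}, $X^2$ stays in $\overline D$ for a
positive time.
\end{proof}

\begin{lemma}\label{th:core}
If $-v\in K$, or if $\kappa_1,\kappa_2\le0$, the corner is determinate.
\end{lemma}

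\begin{proof}
See Appendix \ref{app:core}.
\end{proof}

\begin{lemma}\label{th:zero}
Suppose $\sigma(0)=0$. If the corner is not branching, it is determinate. If it is
branching, there are two solutions from it with different distributions.
\end{lemma}

\begin{proof}
Put $v:=-b(0)$. The constant path is a solution if $v\in G$, so the assertion for
type (c) is immediate.

Consider a solution from $0$, or $X^i$, and let $M:=\int\sigma(X)dW$ and
$\Theta(t):=t+L(t)$. Then ${\rm tr}\langle M\rangle\le C(\Theta+M^*)^3$. For small
$t$ we also have $M^*\le({\rm tr}\langle M\rangle)^{0.4}$. Hence $M^*=o(\Theta)$,
and a.s.
\begin{equation}\label{eq:fluid}
X(t)=-vt+g^1L^1(t)+g^2L^2(t)+o(\Theta(t)),\qquad t\to0 .
\end{equation}

{\em Type (b).} Define $\zeta$ and $\kappa_i$ from $v$ as above, and assume by
symmetry that $\kappa_1>0$. Since $n^1\cdot v>0$, \eqref{eq:fluid} for $X^1$ gives
$L^1(t)\ge ct$, and then $\zeta(X^1(t))>0$, for small $t>0$. So $X^1$ is the initial
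part of a nonconstant solution.

{\em Cone points with $v\in G$, not of type (b).} The linear functions
$p^1(x):=\det(g^1,x)$ and $p^2(x):=\det(x,g^2)$ satisfy $p^i(g^i)=0$ and
$p^i(t^i)>0$. We construct a function $V$, smooth, positive and homogeneous of
degree one on a conic neighborhood of $K-\{0\}$, that is a multiple of $p^i$ near
$t^i$ and satisfies $v\cdot\nabla V\ge0$. If $v=0$, any interpolation will do.
Otherwise the corner is not divergent, so $p^i\ge0$ on $G$. Choose $\theta>0$ with
$p^1(t^1)>\theta p^2(t^1)$ and $\theta p^2(t^2)>p^1(t^2)$. At a flat corner any
$\theta$ works. In the coordinates \eqref{eq:quad} the requirements are
$1>-\theta r_2$ and $\theta>-r_1$, which are compatible by Condition \ref{G}. Now
take $\max(p^1,\theta p^2,\eta\,e\cdot x)$, with $e$ as in Condition \ref{G} and
$\eta$ small, and round off its creases convexly.

Near $0$ we have $AV^4\le CV^4$, and $g^i(x)\cdot\nabla V^4\le CV^4$ on $\Gamma^i$.
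So $e^{-C\Theta}V^4(X)$ is a nonnegative local supermartingale starting at $0$, and
$X$ is constant.

{\em Cone points with $v\notin G$.} Parametrize a path of $X$ by $\Theta$ and blow
it up at time $0$. By \eqref{eq:fluid}, every limit is a path $x(s)$ in $K$ starting
at $0$, whose velocity is a convex combination of $-v,g^1,g^2$ in which $g^i$ occurs
only on the ray $\R_+t^i$. As $v\notin G$, some linear function is positive at all
three vectors. So $x(s)\ne0$ for $s>0$. If $n^i\cdot v<0$, the path cannot be on the
ray $\R_+t^i$ at a time $s>0$. If $n^i\cdot v\ge0$, it cannot leave that ray after
such a time. So either $-v$ is interior to $K$ and $x(s)=-sv$, or the path stays on
one ray. In the latter case $v=\alpha_ig^i-\beta_it^i$ for that ray, with
$\alpha_i\ge0$ and $\beta_i>0$.

This representation cannot hold for both $i$. At a flat corner it would give
$(\beta_1+\beta_2)v=\beta_2\alpha_1g^1+\beta_1\alpha_2g^2\in G$. In the coordinates
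\eqref{eq:quad} it would give $v=(\alpha_1,\alpha_2)$, $r_1\alpha_1>\alpha_2$ and
$r_2\alpha_2>\alpha_1$, so again $v\in G$. Hence there is a side that all solutions
avoid for small $t>0$. Theorem \ref{th:smooth}, applied to the other side, yields
Definition \ref{def:det} (ii).

{\em Cusps with $v\notin G$.} Here \eqref{eq:H} holds and $h=1$ off $0$. By
\eqref{eq:bar}, solutions leave $0$ at once, and they do not return before
$T_{r_0}$. Suppose $\delta>0$. Let $X$ be $u$-optimal and $X'$ be $w$-optimal, both
from $0$ and with the same $W$. By \eqref{eq:sides} and right continuity, up to a
positive stopping time $X$ is pushed only on $\Gamma^1$ and $X'$ only on $\Gamma^2$.
Since $n^2=-n^1$, up to that time
\[
n^1\cdot(X-X')\ge c(L+L')-|\xi-\xi'|.
\]
Whenever $L+L'$ increases, $n^1\cdot(X-X')\le\eta|X-X'|$ with $\eta$ small. As in
\eqref{eq:osc}, it follows that $(X-X')^*\le C(\xi-\xi')^*$. By Gronwall's lemma,
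$X=X'$ up to a positive time. By \eqref{eq:uw}, $u(X(t))=w(X'(t))$ for small $t>0$.
Letting $t\to0$ gives $\delta=0$, a contradiction.
\end{proof}

\begin{theorem}\label{th:main}
Under Conditions \ref{D}, \ref{G} and \ref{A}, equation \eqref{eq:SDER} has a
solution for every initial distribution. Uniqueness in distribution holds for every
initial distribution if and only if no corner is branching. In particular, it holds
if no corner is of type (a), (b) or (c).
\end{theorem}

\begin{proof}
Existence is in Lemma \ref{th:comp}. Nonuniqueness from a branching corner is in
Lemmas \ref{th:escape} and \ref{th:zero}. By Theorem \ref{th:loc}, it remains to
check that every other corner is determinate. Lemmas \ref{th:cross} and
\ref{th:zero} leave only the case in which the range of $\sigma(0)$ is $\R v$ with
$v\in K$. If $-v\in K$, Lemma \ref{th:core} applies. If $-v\notin K$ and
$\kappa_1\kappa_2<0$, Lemma \ref{th:escape} (i) applies. Otherwise $v\in G$. Then
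either the corner is divergent and Lemma \ref{th:escape} (ii) applies, or
$\kappa_1,\kappa_2\le0$ by \eqref{eq:kappa} and Lemma \ref{th:core} applies.
\end{proof}

\begin{corollary}\label{th:all}
If $D$ has no cusps, uniqueness in distribution holds for all Lipschitz $b$ and
$\sigma$ if and only if no corner is divergent. If $D$ has cusps, the same is true
within the class of $\sigma$ that do not vanish at any cusp.
\end{corollary}

\begin{remark}\rm
A corner at which $\sigma$ is nonsingular is not exceptional, so we recover Theorem
3.18 of \citet{CK24}, without the limit conditions in their Condition 3.1 (iii).
(That condition also allows $\partial D^j$ to touch $\partial D$ from outside at an
isolated point. If $\sigma$ is nonsingular there, the proof of Lemma \ref{th:cross}
applies unchanged to the two adjacent arcs.) In the half disc of their Remark 3.5,
where the condition of \citet{DI93} fails, no corner is divergent. So uniqueness
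holds there for all Lipschitz coefficients.

In a quadrant, Corollary \ref{th:all} covers all reflection matrices with positive
principal minors. This is special to the plane. In the example of \citet{BEK91} in
the octant, with directions $(1,0,3)$, $(3,1,0)$, $(0,3,1)$, $b=-(1,1,1)$ and
$\sigma=0$, both the constant path and an outward spiral start at the origin.
\end{remark}

At a corner of type (c), the answer depends on the shape of the cusp.

\begin{proposition}\label{th:cusp}
Let $0$ be of type (c), and suppose $|\sigma(x)^Tn^1|\ge c|x|$ on $\overline D$ near
$0$. Let $\omega(r)$ be the width of the cusp at distance $r$ along its axis. If
$b(0)=0$, the corner is branching if and only if
\[
\int_0\frac{\omega(r)}{r^2}\,dr<\infty .
\]
If $\omega(r)=o(r^2)$, it is branching for any $b(0)\in-G$.
\end{proposition}

\begin{proof}
Choose linear coordinates $(y,z)$ in which $t^1,g^1,g^2$ are positive multiples of
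$(1,0)$, $(1,-1)$, $(1,1)$. Near $0$, $D=\{y>0,\ \varphi_2(y)<z<\varphi_1(y)\}$, and
we may take $\omega=\varphi_1-\varphi_2$. Mollifying at scale $\omega(y)$ gives
smooth functions $\tilde m$ and $\tilde\omega$ within $o(\omega)$ of
$(\varphi_1+\varphi_2)/2$ and $\omega$. Their first derivatives are $o(1)$ and their
second derivatives are $o(1/\omega)$. For $\theta>0$ put
\[
\phi:=y+\theta(z-\tilde m(y))^2/\tilde\omega(y).
\]
Then $\phi=y+O(\omega)$, $\nabla\phi$ is bounded, and on $\Gamma^i$ the derivative
$g^i(x)\cdot\nabla\phi$ is a positive multiple of $1-\theta+o(1)$. Moreover
$\partial^2_z\phi=2\theta/\tilde\omega$, and the other second derivatives are
$o(1/\omega)$. In both cases of the statement $|b|=o(y^2/\omega)$, so $A\phi$ is
comparable to $y^2/\omega$. If $F'(r)=\omega(r)/r^2$, then $F''(r)=o(r^{-2})$, and so
$c\le AF(\phi)\le C$ near $0$.

Suppose that the integral converges, and take $\theta=1/2$. Then $1/\phi(X)$ is a
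local supermartingale, so a solution from $x\neq0$ does not hit $0$ before it leaves
a fixed neighborhood of $0$. Since $F(\phi)$ is bounded, the mean exit time from
this neighborhood is bounded uniformly in $x$. Letting $x\to0$, Lemma \ref{th:comp}
gives a nonconstant solution from $0$.

Suppose that the integral diverges, and take $\theta=2$. Then $H:=e^{F(\phi)}$ is
continuous and vanishes only at $0$. Let $\chi$ be smooth and nondecreasing, with
$\chi(s)=0$ for $s\le0$ and $\chi(s)=e^s$ for $s\ge1$. The functions
$H_n:=e^{-n}\chi(F(\phi)+n)$ vanish near $0$, and satisfy $AH_n\le C(H+e^{-n})$ and
$g^i(x)\cdot\nabla H_n\le0$ on $\Gamma^i$. Apply It\^o's formula to a solution from
$0$, stopped on leaving a small neighborhood, and let $n\to\infty$. We get
$\E[H(X(t))]\le C\int_0^t\E[H(X(s))]ds$, so $X$ is constant.
\end{proof}

\begin{remark}\label{re:opt}\rm
At a corner of type (a) with $v$ a multiple of $g^2$, both alternatives occur,
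whatever $D$, $g^i(\cdot)$ and $b$ are. Use linear coordinates $(y,z)$ with
$z=\zeta$ and $v=(1,0)$. Let $\sigma$ have the single nonzero column
$(1,2\Lambda y)^T$, and put $\tilde\zeta:=z-\Lambda y^2$. Near $0$,
$|x|\le C|\tilde\zeta(x)|$ on $\partial D^2$. So $\tilde Z:=\tilde\zeta(X^2)$
satisfies, for small times,
\[
d\tilde Z=\big(\zeta(b(0))-\Lambda+o(1)\big)dt+O(|\tilde Z|)\,dL^2 .
\]
For $|\Lambda|$ large, $\tilde Z(t)$ therefore has the sign of $-\Lambda$ for small
$t>0$. If $\Lambda>0$, then $X^2$ stays in $\overline D$ for a positive time. If
$\Lambda<0$, it meets $\partial D^2-\overline D$ at arbitrarily small times.

Together with Proposition \ref{th:cusp}, this shows that every exceptional set of
values $(n^i,g^i,b(0),\sigma(0))$ is realized by data for which uniqueness fails. So
no weaker condition on these values implies uniqueness.
\end{remark}

\appendix
\section{Proofs of Section \ref{sec:loc}}\label{app:loc}

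\noindent{\bf Proof of Lemma \ref{th:comp}.}
The last assertion, and existence up to the first approach to a corner, follow from
Theorem \ref{th:smooth} by stopping and concatenating. For the rest we adapt the
time change argument of \citet{Kur90} and \citet{CK18,CK19}.

We claim that for each $\eps>0$ there is $\eta>0$ such that ${\rm osc}\,\xi\le\eta$
on an interval implies ${\rm osc}\,L\le\eps$ on it. We claim this even if $X$ may
jump from corners by vectors of $G$ of length at most $\eta$, the jumps being
counted in the $L^i$. If not, parametrize by $L$ and pass to the limit. We obtain a
Lipschitz path $x:[0,\eps]\to\partial D$ whose velocity is a.e.\ a convex
combination of those $g^i(x)$ for which $x\in\partial D^i$. At a point that is not a
corner, $\psi^i(x)$ would strictly increase. So $x$ is constant and equal to a
corner, which contradicts Condition \ref{G}.

Thus tightness of $(X,L^1,\dots,L^m)$ follows from that of $\xi$. Limits of
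solutions are solutions, because the coefficients are continuous.

For existence, note that at each corner $x^0$ the set $(x^0+G)\cap D$ has points
arbitrarily close to $x^0$. This is clear at cusps and flat corners. In the
coordinates \eqref{eq:quad}, either some $r_i>0$ or $K\subseteq G$. Let the process
jump to such a point, within distance $1/n$, whenever it reaches $x^0$. For large
$n$, the claim shows that $L$ stays finite, so the jumps do not accumulate. It also
shows that these processes are tight, with continuous limits. Any limit is a
solution. \hfill$\Box$\bigskip

\noindent{\bf Proof of Theorem \ref{th:loc}.}
Fix $\alpha>0$ and $\varphi\in{\cal C}(\overline D)$. Let $d(x)$ be the difference
between the supremum and the infimum of
$\E\int_0^\infty e^{-\alpha t}\varphi(X(t))dt$ over the solutions from $x$. Let $d^*$
be the maximum of $d$ over the corners, attained, say, at $0$. If $\tau$ is the
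hitting time of the set of corners, then $d(x)\le d^*\,\E_x[e^{-\alpha\tau}]\le d^*$.

If Definition \ref{def:det} (ii) holds at $0$, with stopping time $S$, then
$d^*\le d^*\,\E[e^{-\alpha S}]$, so $d^*=0$.

Suppose that (i) holds. Since monotone functions determine a measure on an arc,
$X(T_R)$ has the same distribution for all solutions from $0$. By compactness,
$\E_x[e^{-\alpha\tau}]\le1-c$ on $\Sigma_{r_0}$, so $d\le d^*(1-ch)$ on $U_{r_0}$.
Stopping at $T_R$ gives
\[
d^*\le d^*\big(1-c\inf_{\Sigma_R}h\big)+C\sup\E[T_R].
\]
In the first case of \eqref{eq:H}, $\inf_{\Sigma_R}h\ge cR$ and $\E[T_R]\le CR^2$. In
the second, $\inf_{\Sigma_R}h=1$ and $\E[T_R]\le CR$. Letting $R\to0$ gives $d^*=0$.

So the starting point determines the one-dimensional distributions. Uniqueness
follows by conditioning, as in Theorem 4.4.2 of \citet{EK86}. \hfill$\Box$

\section{Proof of Lemma \ref{th:core}}\label{app:core}

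We assume $\delta>0$ and derive a contradiction. Call the side $\Gamma^i$ {\em
tangent\/} if $n^i\cdot v=0$, {\em critical\/} if $\kappa_i=0$, and {\em sliding\/}
otherwise. A tangent side has $\kappa_i\ne0$. If $-v\in K$, both sides are tangent,
and we take $v$ along $t^2$, so that $K=\{\zeta\ge0\}$. Otherwise $v\in G$.

We use linear coordinates $(y,z)$ with $z=\zeta$ and $y(v)=1$. When $v\in G$ we take
$y(x)=e^+\cdot x/(e^+\cdot v)$. We write $X=(Y,Z)$. A time change and a rotation of
the noise, both Lipschitz in the state, do not affect $u,w,h,h_i$. So we may assume
that the martingale part of $Y$ is exactly $\beta=W_1$.

Let $a:=9/10$ and $N(x):=|z|+\theta|y|$, where $\theta>0$ is so small that
$\theta|y(g^i)|<|\kappa_i|$ for each tangent side. Fix $\mu>0$ with
$4\mu B\le\delta h$. In Steps 1--5 we prove that
\begin{equation}\label{eq:key}
u(x)-w(x')\le\delta-\mu\big(B(x)+B(x')\big)+C|x-x'|^a,\qquad x,x'\in U_{r_0}.
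\end{equation}
In Steps 6 and 7 we show that this is impossible.

Let $(x_n,x_n')$ maximize the upper semicontinuous function
\[
u(x)-w(x')+\mu\big(B(x)+B(x')\big)-nN(x-x')^a ,
\]
and put $\eps=\eps_n:=N(x_n-x_n')$. By \eqref{eq:uw}, on the diagonal this function
is at most $\delta-2\mu B$, and it equals $\delta$ at $(0,0)$. Hence $x_n,x_n'\to0$
and $n\eps_n^a\to0$. If $\eps_n=0$ for some $n$, then \eqref{eq:key} holds. Suppose
then that $\eps_n>0$ for all $n$. We pass to subsequences freely.

Let $X$ be $u$-optimal from $x_n$, and let $X'$ be $w$-optimal from $x_n'$. By
maximality and \eqref{eq:bar}, for any stopping times $S,S'$ up to the respective
hitting times of $\Sigma_{r_0}$, and for any coupling,
\begin{equation}\label{eq:max}
\E\big[N(X(S)-X'(S'))^a\big]\ge\eps^a\big(1+\Lambda_n\E[S+L(S)]\big),
\qquad\Lambda_n:=\frac{c\mu}{n\eps^a}\to\infty .
\end{equation}
We contradict \eqref{eq:max} in every configuration.

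Rescale space by $\eps$, around $0$ if $|x_n|/\eps$ is bounded and around $x_n$ if
$|x_n|/\eps\to\infty$. The two points converge to points $p,p'$ with $N(p-p')=1$. At
a cone point, the domain converges to a set $\hat D$, which is $K$, a half-plane or
the plane. In the clock $s=t/\eps^2+L(t)/\eps$ the rescaled solutions are tight.
Every limit of $X$ has the form
\[
\hat X=p+vM+g^1\hat L^1+g^2\hat L^2\in\hat D,\qquad
\langle M\rangle+\hat L^1+\hat L^2=s,
\]
where $M$ is a continuous martingale and $\hat L^i$ increases only on the limit of
$\Gamma^i$. The same holds for $X'$.

Call $q$ a {\em meeting point\/} if every such limit, from $p$ or from $p'$, reaches
$q$ before leaving the ball of radius $k$ with probability at least $1-C/k$, for all
large $k$. There can be no meeting point. Indeed, stop each rescaled process when it
is within $\eta$ of $q$ or leaves the ball of radius $k+1$. For large $n$, the left
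hand side of \eqref{eq:max} is then at most $C\eps^a(\eta^a+k^{a-1})$. This is less
than $\eps^a$ for suitable $\eta$ and $k$.

\medskip\noindent{\em Step 1: $z(p)\neq z(p')$.}
Suppose otherwise. At a cone point, let $q$ be the one of $p,p'$ with smaller $y$.
The open half-line $q+(0,\infty)v$ lies in the interior of $\hat D$ or in a tangent
side. No pushing occurs on it, because pushing would move $z(\hat X)$ monotonically
away from that side. So the limit process from the other point is a Brownian motion
on this half-line until it hits $q$. Thus $q$ is a meeting point, a contradiction.

At a cusp, keep the point with larger $y$ fixed. Run the other until $Y$ reaches the
level of the first, or $Y$ has dropped by $k\eps$, or $Z$ has changed by $\eps$.
Pushing increases $Y$, so the second event has probability at most $C/k+o(1)$. Over
the range of $y$ involved, the two sides are graphs whose heights vary by $o(\eps)$.
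The upper side pushes $Z$ down and the lower side pushes it up. Hence $Z$ changes by
at most $o(\eps)+2z(\xi)^*$. This is $o(\eps)$ in $L^2$, by \eqref{eq:mom} and
because $\sigma(0)^T\nabla z=0$. So the left hand side of \eqref{eq:max} is at most
$\eps^a(Ck^{a-1}+o(1))$, again a contradiction.

\medskip\noindent{\em Step 2: for large $n$, one of $x_n,x_n'$ lies on a side that is
not tangent.}
Suppose otherwise, for some large $n$. If $x_n$ lies on a tangent side $\Gamma^i$,
then $n^i\cdot(x_n'-x_n)\ge-o(\eps)$. By Step 1 this number has modulus at least
$c\eps$, so it is positive. Thus pushing $X$ on $\Gamma^i$ decreases $|Z-Z'|$, and by
the choice of $\theta$ it decreases $N(X-X')$. The same applies to $x_n'$.

Drive $X$ and $X'$ by the same $W$. Stop both at the first time $S$ that one of them
has moved by a given distance, much smaller than $\eps$ and so small that no new side
is reached. The process $Y-Y'$ has no martingale part, $Z-Z'$ keeps its sign, and
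the coefficients of $X$ and $X'$ differ by $O(\eps)$. It\^o's formula gives
$\E[N(X(S)-X'(S))^a]\le\eps^a(1+C\,\E[S])$, contradicting \eqref{eq:max}.

This proves \eqref{eq:key} at cusps and when $-v\in K$. In Steps 3--5, $0$ is a cone
point and $\kappa_1,\kappa_2\le0$. Either $|x_n|/\eps$ is bounded and $\hat D=K$, or
$|x_n|/\eps\to\infty$ and $\hat D$ is a half-plane, bounded by the limit of a sliding
or critical side.

\medskip\noindent{\em Step 3: configurations with a meeting point.}
Let $|x_n|/\eps\to\infty$, with $\hat D$ bounded by a sliding side. Then $z(\hat X)$
moves in one direction, proportionally to $\hat L^i$. Take $q\in\partial\hat D$ with
$z(q)$ beyond $z(p)$ and $z(p')$ in that direction. The process is at $q$ when
$z(\hat X)$ first equals $z(q)$, and $\hat L^i\le C$ until then.

Next let $|x_n|/\eps$ be bounded. Assume that $z(p),z(p')\le0$ if $\Gamma^1$ is
critical, and that $z(p),z(p')\ge0$ if $\Gamma^2$ is critical. Take $q=0$. Since
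$\kappa_i\le0$, $|z(\hat X)|$ is nonincreasing. While it is positive, it decreases
proportionally to the amount of pushing. Once it is zero, there is no pushing away
from the vertex. So again $\hat L^1+\hat L^2\le C$ until $q$ is reached.

In both cases $\hat D$ has a side with $n^i\cdot v>0$. Therefore $q$ is reached
before $M$ hits some fixed level $-C$, whereas leaving the ball of radius $k$ first
requires $M\ge ck$. So $q$ is a meeting point, a contradiction.

\medskip\noindent{\em Step 4: a critical side, near the corner.}
In the remaining case with $|x_n|/\eps$ bounded, we may assume by symmetry that
$\Gamma^1$ is critical and $z^+\ge c\eps$. Here $z^-\le z^+$ are the $z$-coordinates
of $x_n$ and $x'_n$, in increasing order. Put
$\bar y:=\max(y(x_n),y(x_n'))+\eps$. Run each process until $Y=\bar y$ or
$|z(\cE)|=\eps$, and call the second event a failure.

We have $Z=Z(0)+z(\cE)+|\kappa_2|L^2$. Within distance $O(\eps)$ of $0$, $L^2$
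increases only where $z\le o(\eps)<z^+$. Hence
\[
z^--z(\cE)^*\le Z\le z^++2z(\cE)^* .
\]
Since also $Y\le\bar y$ and $n^1\cdot v>0$, both processes stay within $C\eps$ of
$0$. By \eqref{eq:err}, $\E[\cE^*(S)]\le C\eps^2$, and failure has probability at
most $C\eps$. If neither process fails, they end with the same $y$. So
$\E[N(X(S)-X'(S'))]\le\eps+C\eps^2$, and by Jensen's inequality
\begin{equation}\label{eq:neutral}
\E\big[N(X(S)-X'(S'))^a\big]\le\eps^a(1+C\eps).
\end{equation}
On the other hand $\E[Y(S)-Y(0)]\ge\eps/2$, which forces $\E[L(S)]\ge c\eps$. This
contradicts \eqref{eq:max}.

\medskip\noindent{\em Step 5: a critical side $\Gamma^i$, with
$|x_n|/\eps\to\infty$.}
Let $P(x):=z-\gamma_ny$, where $\gamma_n\to0$ is chosen so that $P(g^i(x_n))=0$. By
Step 1, $c_1\eps\le|P(x_n-x_n')|\le\eps$ for some $c_1>0$. Run $X$ and $X'$
independently. Stop each when $Y=\bar y$, with $\bar y$ as in Step 4, or when $P$ has
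changed by $c_1\eps/4$ (a failure). As $n^i\cdot v>0$, both processes stay within
$C\eps$ of $x_n$, so \eqref{eq:mom} applies. By \eqref{eq:osc}, $\E[S]\ge c\eps^2$.

Let $\eps J$ and $\eps J'$ be the changes in $P$, and let
$\eta_n:=|\sigma(x_n)^T\nabla P|\to0$. Along the paths, $P(g^i(X))=O(\eps)$ and
$|\sigma(X)^T\nabla P|=\eta_n+O(\eps)$. So $J$ is the terminal value of a martingale
with volatility $(\eta_n+O(\eps))/\eps$, plus a term that is $O(\eps)$ in every
$L^p$. Consequently
\[
|\E[J]|\le C\eps,\qquad{\rm Var}(J)\ge c\eta_n^2-C\eps^2,\qquad
\P(\mbox{failure})\le C\,\E[J^4]\le C(\eta_n+\eps)^4,
\]
and likewise for $J'$. If neither process fails, then $N=|P|$ at the final
difference. Using $(1+s)^a\le1+as-cs^2$ for $|s|\le1/2$, we get
\[
\E\big[N(X(S)-X'(S'))^a\big]\le
|P(x_n-x_n')|^a\big(1+C\eps-c\eta_n^2\big)+C\eps^a(\eta_n+\eps)^4 .
\]
For large $n$ this implies \eqref{eq:neutral}. As in Step 4, $\E[L(S)]\ge c\eps$,
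which contradicts \eqref{eq:max}. The proof of \eqref{eq:key} is complete.

\medskip
Now let $X$ be $u$-optimal and $X'$ be $w$-optimal, both from $0$. Since
$\E[u(X(S))-w(X'(S'))]=\delta$, \eqref{eq:key} gives
\begin{equation}\label{eq:final}
\E|X(S)|\le C\,\E\big[|X(S)-X'(S')|^a\big].
\end{equation}

\noindent{\em Step 6: conclusion when $\kappa_1,\kappa_2\le0$.}
Let $\iota=\iota(R)\ge0$ be the larger of $\max_{\Gamma^2\cap U_R}z$ and
$\max_{\Gamma^1\cap U_R}(-z)$. We claim that $\iota\le CR^{4/3}$. By symmetry,
suppose $\iota=z(x^*)>0$ with $x^*\in\Gamma^2\cap U_R$. Then $\Gamma^2$ is tangent
and the corner is not flat, so $\Sigma_{\rho(x^*)}$ is a segment on which
$z\ge\iota$. Choose $x\in\Gamma^1$ with $|x|=c\iota$, $z(x)\le\iota/2$ and
$\rho(x)<\rho(x^*)$. A solution from $x$ satisfies $Z\le\iota/2+z(\cE)$ until it
visits $\Gamma^2$. By \eqref{eq:hi} and \eqref{eq:err},
\[
c\,\delta\,\iota\le h_1(x)\le\P_x\big(z(\cE)^*(T_R)\ge\iota/2\big)\le CR^4/\iota^2 ,
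\]
which proves the claim.

In \eqref{eq:dec}, the terms $g^iL^i$ raise $Z$ only where $Z\le\iota$, and lower it
only where $Z\ge-\iota$. So every solution from $0$ satisfies
$|Z(T_R)|\le\iota+2z(\cE)^*(T_R)$. Since $e^\pm\cdot v>0$, $\Sigma_R$ is a Lipschitz
graph over the $z$-axis. Stopping $X$ and $X'$ on $\Sigma_R$, \eqref{eq:final} gives
$R\le CR^{4a/3}=CR^{6/5}$. This is false for small $R$.

\medskip\noindent{\em Step 7: conclusion when $-v\in K$.}
Near $0$, $\overline D=\{z\ge\varphi(y)\}$ with $\varphi(y)=o(|y|)$, and $z(g^i)>0$.
Now let $\iota(R):=\max_{|y|\le R}\varphi(y)$. Consider a solution from $0$, up to its
exit from the square $\{|y|<R,\ |z|<R\}$. Looking at its last contact with the
boundary, we get $L\le C(\iota(R)+\cE^*)$, and so
\begin{equation}\label{eq:flat}
|X-v\beta|\le C(\iota(R)+\cE^*).
\end{equation}

We claim that $\iota(R)\le CR^{2a}$. If $\iota(R)>0$, let $y^*$ maximize
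$\varphi(y)/|y|$ over $0<|y|\le R$, and put $s:=|y^*|$ and $H:=\varphi(y^*)$. It
suffices to show that $H\le Cs^{2a}$. We may assume that $H\ge ks^2$, with $k$ a
large constant, and by symmetry that $(y^*,H)\in\Gamma^1$.

Run $X'$ until $Y'$ reaches $y^*$ or $-y^*/2$, or $|Z'|=s$. By \eqref{eq:flat} and
\eqref{eq:err}, with probability at least $1/8$ the process ends with $Y'=y^*$ and
$z(\cE')^*\le H/8$. On this event $Z'\ge H$ at the end, so the last contact with the
boundary was at height at least $3H/4$. Since $\varphi\le H/2$ between $0$ and
$-y^*/2$, this contact was in the set
\[
F:=\{x\in\Gamma^1:\ z\ge H/2,\ |y|\le s\}.
\]
Take $R':=c\sqrt H$ with $c$ small, and $k$ so large that $F\subseteq U_{R'}$. By
\eqref{eq:err}, a solution from a point of $F$ keeps $Z>0$ up to $T_{R'}$ with
probability at least $1/2$. So $h\ge c\sqrt H$ on $F$, and by \eqref{eq:sides},
$w\ge w(0)+c\delta\sqrt H$ there. By \eqref{eq:key} with $x=0$, we also have
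$w(x')\ge w(0)-C|x'|^a$ everywhere. Stopping the martingale $w(X')$ on $F$ or at the
end of the run gives $0\ge c\delta\sqrt H-Cs^a$. This proves the claim.

Finally, drive $X$ and $X'$ by the same $W$. Stop each when $|\beta|=R/2$ or when it
leaves the square. By \eqref{eq:flat} and \eqref{eq:err}, a process leaves the square
first with probability at most $CR^{2a-1}$. Hence $\E|X(S)-X'(S')|\le CR^{2a}$, while
$\E|X(S)|\ge cR$. Then \eqref{eq:final} gives $R\le CR^{2a^2}$, which is false for
small $R$ because $2a^2>1$.

In both cases we have reached a contradiction, so $\delta=0$. \hfill$\Box$

\end{document}
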